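\documentclass[a4paper,USenglish,cleveref]{lipics-v2021}

\usepackage{mathtools}
\usepackage{tikz}

\nolinenumbers
\hideLIPIcs

\title{Cops and Robber -- A Short Proof that Capturing is not Surrounding}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof that Capturing is not Surrounding}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[100]{Mathematics of computing $\rightarrow$ Discrete mathematics $\rightarrow$ Graph theory}
\keywords{Cops and Robber, surrounding, containment, retracts}

\begin{document}

\maketitle

\begin{abstract}
    In the surrounding versions of Cops and Robber, the cops have to take all vertices, or all edges, next to the robber.
    Jungeblut, Schneider and Ueckerdt showed that this can require arbitrarily many cops, even on graphs of maximum degree~$3$ and classical cop number~$2$.

    We give a short and self-contained proof of their theorem.
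    Our graphs are defined by three families of concentric arcs on a cycle.
    Two cops capture the robber because each arc adds only a forest to a retract.
    The robber avoids being surrounded by running around the cycle and siding with the minority of his pursuers at every fork.
\end{abstract}

\section{Introduction}

In the game of \emph{Cops and Robber}, a team of cops chases one robber on a finite connected graph~$G$.
First the cops choose their starting vertices, and then the robber chooses his.
The two sides then alternate, cops first.
In a turn, every piece of that side stays where it is or steps to a neighbor.
Both sides see all pieces, and pieces may share a position.
The robber is \emph{captured} once he shares a vertex with a cop, and the \emph{cop number}~$c(G)$ is the least number of cops that can force this.

We are concerned with four versions in which the cops must \emph{surround} the robber instead.
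The notation follows~\cite{JSU}.

\begin{description}
    \item[Vertex Version]
    The cops move as above, and they win when they hold all neighbors of the robber's vertex.

    \item[Edge Version]
    The cops stand on edges, and a step takes a cop to an edge with a common endpoint.
    They win when they hold all edges at the robber's vertex.

    \item[Restrictive Versions]
    The \emph{restrictive vertex version} also forbids the robber to end a turn on a cop.
    The \emph{restrictive edge version} also forbids him to cross an edge that holds a cop.
\end{description}

The least numbers of cops that can force a win are~$c_V(G)$ and~$c_E(G)$ in the first two versions, and~$c_{V,\mathrm{r}}(G)$ and~$c_{E,\mathrm{r}}(G)$ in the restrictive ones.
Crytser, Komarov and Mackey~\cite{CKM} conjectured that $c_{E,\mathrm{r}}(G) \leq c(G) \cdot \Delta(G)$, where~$\Delta(G)$ is the maximum degree.
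Jungeblut, Schneider and Ueckerdt~\cite{JSU} refuted this in a strong form:
All four numbers are unbounded on the graphs with $c(G) = 2$ and $\Delta(G) = 3$.

\subsection{Our Results}

We give a simpler proof of that theorem, in the following explicit form.

\begin{theorem}
    \label{thm:main}
    For every integer~$s \geq 1$, there is a connected graph~$G_s$ on at most $17s \cdot 8^s$ vertices with $c(G_s) = 2$ and $\Delta(G_s) = 3$ such that
    \[
        c_V(G_s) \geq c_{V,\mathrm{r}}(G_s) \geq 2^s
        \quad \text{and} \quad
        c_E(G_s) \geq c_{E,\mathrm{r}}(G_s) \geq 2^{s-1}
        \text{.}
    \]
    In particular, no function of~$c(G)$ and~$\Delta(G)$ bounds any of the four surrounding cop numbers.
\end{theorem}

The proof in~\cite{JSU}, which is the only earlier one we know, starts from a regular graph of large degree and girth at least~$5$.
It replaces vertices by trees and edges by long paths, glues two copies of the result together, and attaches further paths and a cycle.
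Its cops play in three phases.
Its robber combines distance estimates in this graph with an invariant that tracks two kinds of cops.

Our construction needs no base graph and no gluing, and it has a single adjacency rule.
The cops repeat one standard step, and the robber treats all cops alike.
All distances are measured on one cycle or on its subpaths.
The graphs are also smaller:
We obtain $c_{V,\mathrm{r}} \geq k$ with $O(k^3 \log k)$ vertices, where the construction in~\cite{JSU} uses~$\Omega(k^5)$.

\subsection{Related Work}

The classical game goes back to Quilliot~\cite{Quilliot} and to Nowakowski and Winkler~\cite{NW}, and the cop number to Aigner and Fromme~\cite{AF}.
The parameter~$c_{V,\mathrm{r}}$ is due to Burgess et al.~\cite{Burgess}, and Bradshaw and Hosseini~\cite{BH} study it on surfaces.
The parameter~$c_{E,\mathrm{r}}$ comes from~\cite{CKM}, and Pra{\l}at~\cite{Pralat} studies it on random graphs.
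The other two were defined in~\cite{JSU}, where all four are also compared with each other.

Several of our ideas come from earlier work.
From~\cite{JSU} we keep the principle that cops may draw level with the robber but never get ahead of him, the halving of the cops at successive forks, and the replacement of an edge cop by two vertex cops.
The step that our cops repeat is the retract argument of Berarducci and Intrigila~\cite[Theorem~3.2]{BI}.
The last phase of the cops' strategy in~\cite{JSU} is of the same kind.
Our graphs are a variation on the wrapped butterfly network, and Akhtar, Das and Gahlawat~\cite{ADG} showed that ordinary butterfly networks have cop number~$2$.
Our contribution is the system of arcs that makes both strategies short.
None of the cited results is assumed below.

\subsection{Outline of the Paper}

\Cref{sec:versions} reduces the four lower bounds to one task for the robber.
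\Cref{sec:proof} defines~$G_s$ and gives the strategies of both sides, which proves \cref{thm:main}.

\section{One Strategy for All Versions}
\label{sec:versions}

Consider cops that move on the vertices of~$G$, and call a vertex \emph{free} if it holds no cop.
The robber \emph{outruns} the cops if he starts on a free vertex and steps to a free neighbor in each of his turns, forever.
A cop stepping onto the robber does not end this game.

\begin{lemma}
    \label{lem:versions}
    If the robber can outrun every team of fewer than~$k$ cops on~$G$, then $c_V(G) \geq c_{V,\mathrm{r}}(G) \geq k$ and $c_E(G) \geq c_{E,\mathrm{r}}(G) \geq k/2$.
\end{lemma}

\begin{proof}
    Restricting the robber can only help the cops, so it suffices to treat the restrictive versions.
    An outrunning strategy is legal in the restrictive vertex version.
    It never lets the robber be surrounded, since the cops could then keep their places and leave him without a free neighbor.

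    Against fewer than~$k/2$ edge cops, the robber imagines two vertex cops on the endpoints of each of them.
    When an edge cop steps from~$uv$ to~$vw$, these two step from~$u$ to~$v$ and from~$v$ to~$w$.
    The robber outruns the imagined cops.
    An edge leading to a free vertex holds no edge cop, so his moves are legal and, as before, he is never surrounded.
\end{proof}

\section{Capturing without Surrounding}
\label{sec:proof}

Fix~$s \geq 1$.
We first choose~$3s$ arcs on a cycle and then build the graph~$G_s$ from them.

\subparagraph{The Arcs.}
Let~$Z$ be the cycle on the integers modulo~$17s$ in which~$t$ is adjacent to~$t+1$.
We call its vertices \emph{levels} and write~$[a,b]$ for its subpath $a, a+1, \ldots, b$.
The \emph{arcs} are the paths
\[
    A_i = [-i,\, 14s+i], \qquad
    B_i = [7s-i,\, 21s+i], \qquad
    C_i = [14s-i,\, 20s+i]
\]
for $0 \leq i < s$, see \cref{fig:arcs}.
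The~$s$ arcs with the same letter form a \emph{block}.
The arcs of a block are balls in~$Z$ around a common \emph{center}, which is~$7s$, $14s$ and~$17s$, respectively.

The \emph{doors} of an arc~$[a,b]$ are the levels~$a-1$ and~$b+1$.
All~$6s$ doors are distinct, because they fill the six disjoint paths
\[
    \underbrace{[16s, 17s-1],\ [14s+1, 15s]}_{\text{block } A}, \quad
    \underbrace{[6s, 7s-1],\ [4s+1, 5s]}_{\text{block } B}, \quad
    \underbrace{[13s, 14s-1],\ [3s+1, 4s]}_{\text{block } C}
    \text{.}
\]

\begin{figure}[tb]
    \centering
    \begin{tikzpicture}[x=0.68cm,y=0.6cm]
        \draw (0,0) -- (17,0);
        \foreach \x in {0,...,17} {\draw (\x,-0.1) -- (\x,0.1);}
        \node[below] at (0,-0.1) {\small $0$};
        \foreach \x in {3,4,7,14,15,17} {\node[below] at (\x,-0.1) {\small $\x s$};}

        \node at (-0.8,3) {$A$};
        \draw (0,3) -- (14,3);
        \draw[line width=2.2pt] (0,3) -- (7,3);
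        \draw[dotted,thick] (14,3) -- (15,3) (16,3) -- (17,3);
        \fill (7,3) circle (3pt);

        \node at (-0.8,2) {$B$};
        \draw (7,2) -- (17,2) (0,2) -- (4,2);
        \draw[line width=2.2pt] (7,2) -- (14,2);
        \draw[dotted,thick] (4,2) -- (5,2) (6,2) -- (7,2);
        \fill (14,2) circle (3pt);

        \node at (-0.8,1) {$C$};
        \draw (0,1) -- (3,1);
        \draw[line width=2.2pt] (14,1) -- (17,1);
        \draw[dotted,thick] (3,1) -- (4,1) (13,1) -- (14,1);
        \fill (17,1) circle (3pt);
    \end{tikzpicture}
    \caption{
        The cycle~$Z$, cut open at level $0 = 17s$.
        The arcs $A_0$, $B_0$ and~$C_0$ are solid, and the other arcs extend them into the dotted parts.
        Disks mark the centers.
        The first halves of $A_0$, $B_0$ and~$C_0$ (bold) cover~$Z$.
    }
    \label{fig:arcs}
\end{figure}

\subparagraph{The Graph.}
The vertices of~$G_s$ are the pairs~$(t,X)$, where~$t$ is a level and~$X$ is any set of arcs that contain~$t$.
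We join~$(t,X)$ and~$(t+1,Y)$ if~$X$ and~$Y$ agree on all arcs that contain both~$t$ and~$t+1$.
There are no other edges.

We say that a piece on~$(t,X)$ \emph{carries} the arcs in~$X$.
In these terms, a piece walks along~$Z$ in either direction.
When it enters an arc, it chooses whether to pick that arc up.
It cannot change this choice while it is inside the arc, and it drops the arc on leaving.

The graph~$G_s$ has at most $17s \cdot 2^{3s}$ vertices.
Since the doors are distinct, a vertex has degree~$3$ if its level is a door and degree~$2$ otherwise.
Hence $\Delta(G_s) = 3$.
The vertices~$(t,\emptyset)$ form a cycle, which a piece reaches from anywhere by walking one lap without picking anything up.
Hence~$G_s$ is connected.

\begin{lemma}
    \label{lem:cops}
    For every~$s \geq 1$, we have $c(G_s) = 2$.
\end{lemma}

The idea is to add the arcs one at a time.
One cop mimics the robber on the old arcs, which confines the robber to the vertices where the new arc is carried.
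These form a forest, where the other cop catches him.

\begin{proof}
    One cop loses, because the robber can end every turn on a level at distance at least~$2$ in~$Z$ from the level of the cop.

    For the upper bound, let $I_1, \ldots, I_{3s}$ be the arcs in the order
    \[
        A_{s-1} \supset \cdots \supset A_0, \qquad
        B_{s-1} \supset \cdots \supset B_0 \supset C_{s-1} \supset \cdots \supset C_0
        \text{.}
    \]
    Let~$H_j$ be the subgraph of~$G_s$ induced by the vertices~$(t,X)$ with $X \subseteq \{I_1, \ldots, I_j\}$.
    It is connected for the same reason as $G_s = H_{3s}$.
    We show $c(H_j) \leq 2$ by induction on~$j$.
    This holds for the cycle~$H_0$.
    Let $j \geq 1$ and $I = I_j$, and let $F = H_j - V(H_{j-1})$ be the part of~$H_j$ where~$I$ is carried.

    \proofsubparagraph{The Forest.}
    There is a level~$p \in I$ such that no step along the path~$I$ towards~$p$ enters any of $I_1, \ldots, I_j$.
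    Indeed, if~$I$ belongs to block~$A$, then all these arcs contain~$I$, and any~$p \in I$ works.
    Otherwise take~$p = 15s$.
    Now only the arcs~$A_i$ fail to contain~$I$.
    The levels outside~$A_i$ form the path $[14s+i+1,\, 17s-i-1]$, which lies in $C_0 \subseteq I$ and contains~$p$.
    A step towards~$p$ cannot leave this path, so it cannot enter~$A_i$.

    Thus, each vertex of~$F$ has at most one neighbor in~$F$ whose level is closer to~$p$ along~$I$.
    On a cycle in~$F$, a vertex whose level is farthest from~$p$ along~$I$ would have two such neighbors.
    So~$F$ is a forest.

    \proofsubparagraph{The Capture.}
    Call $(t, X \setminus \{I\})$ the \emph{shadow} of~$(t,X)$.
    Adjacent vertices of~$H_j$ have adjacent shadows in~$H_{j-1}$.
    By induction, two cops playing in~$H_{j-1}$ can therefore capture the shadow of a robber playing in~$H_j$.
    From then on, one of them follows the shadow.
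    Every vertex of~$H_{j-1}$ is its own shadow, so the robber is captured unless he stays in one tree of~$F$ forever.
    In that case, the other cop walks to this tree and captures him by always stepping towards him within it.
\end{proof}

It remains to show that many cops are needed for surrounding.

\begin{lemma}
    \label{lem:robber}
    On~$G_s$, the robber can outrun every team of fewer than~$2^s$ cops.
\end{lemma}

Here the idea is that the robber, on entering a block, makes every cop disagree with him on one of its arcs.
To correct this, a cop has to be outside that arc, and so loses the race to the center.
By the time the robber reaches the center, he has entered the next block.

\begin{proof}
    The robber starts on level~$0$ and increases his level by one in every turn.
    By \emph{time~$t$} we mean the moment right after his $t$-th step, so time~$0$ is his placement.
    Between consecutive times, each cop takes at most one step.

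    \proofsubparagraph{The Strategy.}
    In each lap, the robber enters the~$s$ arcs of a block in~$s$ consecutive steps.
    Before the first of these steps, he marks all cops.
    When he enters an arc~$I$ of the block, he picks it up if and only if fewer than half of the marked cops carry it.
    He then unmarks the cops that \emph{disagree} with him on~$I$, meaning that exactly one of cop and robber carries~$I$.
    At most half of the marked cops stay marked, so none is left after~$s$ steps.
    Therefore:
    \begin{quote}
        $(\ast)$ \ For every cop, the block has an arc~$I$ such that this cop disagrees with the robber on~$I$ at the time the robber enters~$I$.
    \end{quote}
    To choose his starting vertex, the robber imagines that he stood on~$(-s,\emptyset)$ at time~$-s$ and entered block~$A$ by this rule, while the cops waited on their starting vertices.

    \proofsubparagraph{The Race.}
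    We show that the robber's vertex is free at every time~$t \geq 0$.
    His level lies in one of $[0, 7s-1]$, $[7s, 14s-1]$ and $[14s, 17s-1]$.
    Consider block~$A$, $B$ or~$C$, respectively, and let~$m$ be its center.
    The robber is inside all arcs of this block, and since he last began to enter it, each of his steps has reduced the distance in~$Z$ from his level to~$m$ by one.

    Suppose that a cop is on the robber's vertex at time~$t$.
    Let~$I$ be the arc given by~$(\ast)$ for this cop, and let $t_0 \leq t$ be the time at which the robber last entered~$I$.
    The two disagree on~$I$ at time~$t_0$ and agree on it at time~$t$.
    The robber has stayed inside~$I$, so the cop must have been outside~$I$ at some time~$t_1$ with $t_0 \leq t_1 \leq t$.
    As~$I$ is a ball around~$m$, the cop's level was then strictly farther from~$m$ than the robber's.
    From time~$t_1$ to time~$t$, the robber's distance to~$m$ drops by exactly $t - t_1$ and the cop's by at most $t - t_1$.
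    So they are on different levels at time~$t$, a contradiction.
\end{proof}

\begin{proof}[Proof of \cref{thm:main}]
    We saw that~$G_s$ is connected, has maximum degree~$3$ and has at most $17s \cdot 8^s$ vertices.
    \Cref{lem:cops} gives $c(G_s) = 2$.
    By \cref{lem:robber}, we may apply \cref{lem:versions} with $k = 2^s$, which gives the four lower bounds.
\end{proof}

\section{Conclusion}

Three properties of the arcs account for the three parts of \cref{thm:main}.
Their doors are distinct, which bounds the degree.
They form two chains, with the complement of every arc of one chain lying inside every arc of the other, which lets two cops capture.
The first halves of the three innermost arcs cover the cycle, which lets the robber escape.

Our graphs on~$n$ vertices have surrounding cop numbers $\Omega\bigl((n / \log n)^{1/3}\bigr)$.
We have not tried to optimize this, and we leave open how fast these numbers can grow on graphs of maximum degree~$3$ and cop number~$2$.

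\end{document}
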